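\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}
\newtheorem{exm}[thm]{\bf Example}

\def\as{\mathcal{A}ss}
\def\uas{u\mathcal{A}ss}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\S{\mathbb{S}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat{\otimes}}}
\def\e{\varepsilon}
\def\Id{\operatorname{Id}}
\def\gd{\operatorname{Gdeg}}
\def\Hilb{\operatorname{Hilb}}
\newcommand{\up}[1]{{}^{#1}\Upsilon}

\begin{document}
\title{Codimension sequences, well-quasi-ordering,\\
and Hilbert schemes of T-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

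\begin{abstract}
We prove that the codimension sequences of associative PI-algebras in
characteristic zero are well-quasi-ordered, and that the T-ideals with a given
codimension sequence form a projective scheme. We also settle a question of Bao,
Fu, Xu, Ye, Zhang, Zhang and Zhao. Every growth type $n^gp^n$ with $p\ge 2$ that
occurs has infinitely many codimension sequences, but only finitely many up to
terms of smaller exponential order.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{PI-algebras and T-ideals}
All fields in this paper have characteristic zero. Algebras are associative, and
they are assumed to have a unit only when this is stated. The identities of a
PI-algebra form a T-ideal, and Kemer \cite{Ke} proved that every ascending chain
of T-ideals stabilizes. A classification of T-ideals must also deal with infinite
collections in which no member contains another. Such collections exist already
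in polynomial codimension growth \cite{GMZ}. The purpose of this paper is to
prove finiteness theorems for arbitrary collections of T-ideals, with no
restriction on their growth.

\subsection{Ideals of the operads $\as$ and $\uas$}
Let $\as$ be the associative operad over a field $\Bbbk$. We identify
$\as(n)=\Bbbk\S_n$, $n\ge1$, with the space of multilinear polynomials in
$x_1,\dots,x_n$. Taking multilinear parts identifies T-ideals with operadic
ideals of $\as$, and we write $\I_A$ for the ideal of an algebra $A$. The proper
ideals of the unital operad $\uas$ are the ideals of $\as$ that come from nonzero
unital algebras, see \cite{BXYZZ}. They are stable under the substitutions
$x_i\mapsto1$. Our results apply to both operads.

\subsection{Codimension sequences and generating degree}

\begin{Def}\label{def0.1}
Let $\I$ be an ideal of $\as$.
\begin{enumerate}
\item The \emph{codimension sequence} $c(\I)$ is given by
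$c_n(\I)=n!-\dim\I(n)$. Its generating function is the \emph{codimension
series}. We write $c\le c'$ if $c_n\le c'_n$ for all $n$.
\item The \emph{generating degree} $\gd(\I)$ is the least $D$ such that $\I$ is
generated by its elements of degree at most $D$.
\item We say that $\I$ has \emph{type} $(g,p)$, where $p\ge1$ is an integer, if
\begin{equation}\label{E0.1.1}\tag{E0.1.1}
c_n(\I)\sim\lambda n^gp^n\quad\text{for some }\lambda>0.
\end{equation}
The set of all $\lambda$ that arise for a given pair $(g,p)$ is denoted by
$\Lambda_{(g,p)}$.
\item A variety of type $(g,p)$ is \emph{minimal} if it has no proper subvariety
of type $(g,p)$. For varieties of unital algebras, only unital subvarieties are
considered.
\end{enumerate}
\end{Def}

We put $c(A)=c(\I_A)$. The invariants $c$ and $\gd$ do not change under field
extension. The sequence $c(A)$ of a PI-algebra is exponentially bounded
\cite{Re1}, and its exponential rate is an integer \cite{GZ1}. Every nonzero
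unital PI-algebra has a type, with $g\in\frac12\mathbb Z$ \cite{Be,BR2}. Bao, Fu,
Xu, Ye, Zhang, Zhang and Zhao asked the following.

\begin{que}\cite[Question 0.2]{BFX}\label{que0.2}
Do the unital PI-algebras of a fixed type $(g,p)$ have finitely many codimension
series?
\end{que}

\subsection{Earlier results}
For unital algebras with $p=1$ a good deal is known. There are finitely many
series of each type $(g,1)$, and $\gd\le g+2$; see \cite{DR} and
\cite[Proposition 0.3 and Theorem 0.8]{BFX}. The series with $g\le5$ are listed
in \cite{BFX}. From $g=5$ on, one series can belong to a continuous family of
ideals \cite{GMZ,BFX}. These results rest on the fact that an ideal of $\uas$ of
type $(g,1)$ contains the truncation ideal $\up{g+1}$. This has no counterpart
for $p\ge2$.

For arbitrary growth, the set of codimension series is countable
\cite[Proposition 0.5]{BFX}, and for each $p\ge2$ finitely many varieties are
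minimal among those of exponent $p$ \cite{GZ2}. Procesi \cite[Section 4]{Pr} has
begun a study of moduli for finite dimensional algebras up to PI-equivalence, by
means of verbal ideals in a fixed finite dimensional algebra.

The models for our theorems come from graded rings. The Hilbert functions of the
graded quotients of a fixed polynomial ring are well-quasi-ordered, by a theorem
of Maclagan \cite{Ma}; see also \cite{AP}. The graded ideals with a fixed Hilbert
function form a projective scheme, and Artin and Zhang \cite{AZ} proved this for
strongly noetherian graded algebras, using the generic flatness theorem of
\cite{ASZ}.

\subsection{Result I: well-quasi-ordering}
Our main theorem concerns all PI-algebras at once.

\begin{thm}\label{thm0.3}
Let $A_1,A_2,\dots$ be an infinite sequence of PI-algebras, possibly over
different fields. Then there are $k<l$ such that
\[c_n(A_k)\le c_n(A_l)\quad\text{for all }n.\]
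\end{thm}

Thus the set of codimension sequences has no infinite descending chain and no
infinite antichain. The same statement for inclusion of varieties is false,
because of the continuous families mentioned above. Here is an equivalent form
of the theorem.

\begin{cor}\label{cor0.4}
Every class $\mathcal X$ of PI-algebras has finitely many members
$A_1,\dots,A_r$ such that each $A\in\mathcal X$ satisfies $c(A)\ge c(A_i)$ for
some $i$.
\end{cor}

For instance, let $(\beta_n)$ be any positive sequence. Then there is a finite
list of PI-algebras $A_i$ such that the estimate $c_n(A)=O(\beta_n)$ fails
exactly when $c(A)\ge c(A_i)$ for some $i$. So every growth condition of this
kind has finitely many numerical obstructions.

\subsection{Result II: boundedness and Hilbert schemes}
By \cite{Ke}, a nonzero ideal $\I$ is the ideal of identities of the Grassmann
envelope of a finite dimensional superalgebra. Let $\delta(\I)$ be the least
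dimension of such a superalgebra for $\I\ot\overline{\Bbbk}$, taken over
$\overline{\Bbbk}$ [Lemma \ref{lem1.3}(3)].

\begin{thm}\label{thm0.5}
Let $\mathcal X$ be a class of nonzero ideals of $\as$, possibly over different
fields. The following are equivalent.
\begin{enumerate}
\item The members of $\mathcal X$ have finitely many codimension sequences.
\item The function $\gd$ is bounded on $\mathcal X$.
\item The function $\delta$ is bounded on $\mathcal X$.
\end{enumerate}
\end{thm}

In particular the codimension sequence bounds the generating degree. For
$p\ge2$ the type alone does not, by Theorem \ref{thm0.8}(1) below.

For a sequence $c$ and a commutative $\Q$-algebra $R$, let $\Hilb_c(R)$ be the
set of ideals $\I$ of the $R$-linear operad $\as_R$ such that $R\S_n/\I(n)$ is a
locally free $R$-module of rank $c_n$ for every $n$.

\begin{thm}\label{thm0.6}
Let $c$ be the codimension sequence of a PI-algebra.
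\begin{enumerate}
\item There is an integer $D$ such that every ideal $\I$, over any field, with
$c_n(\I)=c_n$ for $n\le D$ satisfies $c(\I)\le c$.
\item The functor $\Hilb_c$ is represented by a projective scheme over $\Q$. The
ideals of $\uas$ form a closed subscheme.
\item The sequence $c$ is realized over a number field. The PI-algebras with
codimension sequence $c$ have finitely many cocharacter sequences.
\end{enumerate}
\end{thm}

Theorems \ref{thm0.3} and \ref{thm0.6} describe the general shape of the
classification of T-ideals. There is a well-quasi-ordered discrete invariant,
and over each of its values there is a projective moduli space.

\subsection{Result III: the series of type $(g,p)$}
Call two sequences \emph{$p$-equivalent} if their difference is
$O(n^\nu(p-1)^n)$ for some $\nu$. For $p=1$ this means that they agree for large
$n$. The next theorem says that the terms of exponential order $p$ admit
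finitely many choices, once the larger terms are fixed and the power of $n$ is
bounded.

\begin{thm}\label{thm0.7}
Fix an integer $p\ge1$, a real number $g$, and a real sequence $(\beta_n)$. The
codimension sequences of PI-algebras that satisfy $c_n=\beta_n+O(n^gp^n)$ fall
into finitely many $p$-equivalence classes.
\end{thm}

The answer to Question \ref{que0.2} is as follows. Part (1) is elementary, and
parts (2) and (3) give the finiteness that does hold.

\begin{thm}\label{thm0.8}
Fix a type $(g,p)$.
\begin{enumerate}
\item If $p\ge2$ and some unital PI-algebra has type $(g,p)$, then the unital
PI-algebras of this type have infinitely many codimension series.
\item The codimension sequences of type $(g,p)$ fall into finitely many
$p$-equivalence classes. In particular, $\Lambda_{(g,p)}$ is finite.
\item The minimal varieties of type $(g,p)$, with or without unit, have finitely
many codimension series and bounded generating degree.
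\end{enumerate}
\end{thm}

\begin{rmk}\label{rem0.9}
The proofs have two ingredients. The first is that the whole codimension
sequence is generically constant in a family of superalgebras
[Theorem \ref{thm2.4}]. We prove this by adapting the induction with which Belov
\cite{Bel} and Aljadeff and Kanel-Belov \cite{AK2} showed that relatively free
algebras have rational Hilbert series. The additional point is that each step
must survive specialization. The second is an approximation of an arbitrary
sequence of ideals by bounded ones, with control of the error
[Proposition \ref{pro5.1}]. We obtain uniform bounds from ultraproducts, as in
\cite{DS}, so the bounds are not explicit. Kemer's theorems are used throughout
and are not reproved.
\end{rmk}

\subsection{Organization}
Section 1 fixes conventions and states the results that we quote. Section 2
treats identities in families of superalgebras. Theorems \ref{thm0.5} and
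\ref{thm0.6} are deduced in Section 3. Section 4 contains estimates for
differences of codimension sequences, and Theorems \ref{thm0.3}, \ref{thm0.7}
and \ref{thm0.8} are proved in Section 5.

\section{Preliminaries}

From now on fields are algebraically closed, except where we work over $\Q$.

\subsection{Superalgebras}\label{sec1.1}
A superalgebra is a $\mathbb Z/2$-graded algebra. Its subalgebras, ideals and
quotients are understood to be graded, and polynomials are evaluated on
homogeneous elements. A finite dimensional superalgebra has a decomposition
\begin{equation}\label{E1.0.1}\tag{E1.0.1}
B=\Sigma\oplus N,\qquad\Sigma=\Sigma_1\times\dots\times\Sigma_q,
\end{equation}
where $N$ is the radical and each $\Sigma_i$ is a simple superalgebra. The
simple superalgebras are the matrix superalgebras $M_{a|b}$ and the algebras
$M_a\oplus M_a\omega$, with $\omega$ odd and central and $\omega^2=1$; see
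\cite[Chapter 3]{GZ3}. Their \emph{standard bases} consist of the matrix units
$E_{\alpha\beta}$ and, in the second case, the elements
$E_{\alpha\beta}\omega$. We write $e_i$ for the unit of $\Sigma_i$ and
$\e_1,\e_2,\dots$ for the diagonal matrix units of all the $\Sigma_i$. Each
space $\e_\alpha\Sigma\e_\beta$ contains at most one standard basis element of
each parity.

Let $\Id(B)\subseteq\as$ be the ideal of identities of the Grassmann envelope of
$B$. Equivalently, $\Id(B)(n)$ is the kernel of the evaluation map
\begin{equation}\label{E1.0.2}\tag{E1.0.2}
\operatorname{ev}_n\colon\Bbbk\S_n\longrightarrow
\operatorname{Hom}(B^{\ot n},B),
\end{equation}
where arguments are permuted according to the Koszul sign rule. For a
superalgebra, $c(B)$ means $c(\Id(B))$. Tensor products with the sign rule are
written $\hot$.

We also use the ideal $\Id_2(B)$ of \emph{graded identities}. These are the
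polynomials in even and odd variables that vanish, with no signs inserted,
whenever the variables are replaced by elements of $B$ of the same parity. This
ideal is generated, as a graded T-ideal, by its multilinear elements.

\subsection{Results from the literature}

\begin{thm}\label{thm1.1}
\begin{enumerate}
\item \cite{Ke} Over any field $\Bbbk$, every ideal of $\as$ is finitely
generated. Every nonzero ideal consists of the elements of $\Id(B)$ with
coefficients in $\Bbbk$, for some finite dimensional superalgebra $B$ over an
extension field of $\Bbbk$.
\item \cite[Theorem 1.4]{AK1} If a superalgebra $B$ satisfies a nonzero ungraded
identity, then $\Id_2(B)$ is finitely generated as a graded T-ideal.
\item {\rm(Shirshov's height theorem, see \cite{AGPR})} A finitely generated
PI-algebra is spanned by the products $w_1^{k_1}\cdots w_h^{k_h}$, where $h$ is
bounded and the $w_i$ lie in a fixed finite set of words in the generators.
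\item \cite{Re2,BR1} For a simple superalgebra $\Sigma$ there are $\gamma>0$ and
$a$ such that $c_n(\Sigma)\ge\gamma(n+1)^{-a}(\dim\Sigma)^n$ for all $n$.
\item \cite{Wa} If $\Sigma_1,\dots,\Sigma_q$ are simple superalgebras, then so
is $\Sigma_1\hot\cdots\hot\Sigma_q$.
\end{enumerate}
\end{thm}

In (4) and (5) the superalgebras are finite dimensional.

\subsection{Ultraproducts}\label{sec1.3}
Fix a nonprincipal ultrafilter on $\N$. A statement holds for \emph{almost all}
$l$ if it holds on a set in the ultrafilter. Given fields $\Bbbk_l$, let $\K$ be
their ultraproduct. It is algebraically closed of characteristic zero.

An object $X$ over $\K$ that is given by finitely many coefficients has
\emph{components} $X_l$ over $\Bbbk_l$. Finitely many polynomial equalities and
inequalities among the coefficients hold for $X$ if and only if they hold for
almost all $X_l$. Conversely, a sequence of superalgebras of bounded dimension
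is, for almost all $l$, the sequence of components of a superalgebra over $\K$.
A finitely generated $\Q$-subalgebra $R\subset\K$ is finitely presented. Hence,
for almost all $l$, taking components of its generators defines a homomorphism
$R\to\Bbbk_l$.

\begin{lem}\label{lem1.2}
Let $\varphi\colon P\to Q$ be a homomorphism of polynomial rings in finitely
many variables over $\K$, and let $\psi\colon P^a\to Q^b$ be $P$-linear.
\begin{enumerate}
\item For almost all $l$, the components of a finite generating set of
$\ker\psi$ generate $\ker\psi_l$.
\item Suppose that $\varphi$ and $\psi$ are homogeneous, with all variables of
positive degree. Then, for almost all $l$, the images of $\psi$ and $\psi_l$
have the same Hilbert function.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_i$ be the variables of $P$, and let $v_j$ and $w_k$ be the bases of $P^a$
and $Q^b$. Let $L\subset(P\ot Q)^{a+b}$ be generated by the elements
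$v_j-\psi(v_j)$ and $(t_i-\varphi(t_i))w_k$. Then $\ker\psi=L\cap P^a$. A
Gr\"obner basis of $L$ for an elimination order contains a Gr\"obner basis of
$\ker\psi$. By Buchberger's criterion, finitely many equalities and inequalities
express that a given set is a Gr\"obner basis of $L$ with given leading
monomials. So these properties pass to almost all components, and both
statements follow.
\end{proof}

\subsection{Further lemmas}

\begin{lem}\label{lem1.3}
Let $d\ge0$.
\begin{enumerate}
\item There is a finite dimensional superalgebra $W_d$ over $\Q$ such that every
superalgebra of dimension at most $d$ over $\Bbbk$ is a quotient of
$W_d\ot\Bbbk$.
\item Let $\mathcal C$ be a class of superalgebras of dimension at most $d$ over
$\Bbbk$. Then some finite product of members of $\mathcal C$ has a subalgebra
$G$, with $\dim G\le\dim W_d$, that maps onto every member of $\mathcal C$. In
particular $\Id(G)=\bigcap_{B\in\mathcal C}\Id(B)$, and likewise for $\Id_2$.
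\item Every nonzero ideal of $\as$ over $\Bbbk$ equals $\Id(B)$ for a finite
dimensional superalgebra $B$ over $\Bbbk$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are finitely many semisimple superalgebras $\Sigma$ of dimension at
most $d$, and all are defined over $\Q$. For each of them, adjoin freely $d$
even and $d$ odd variables, and factor out the words of degree greater than $d$
in the variables. Let $W_d$ be the product of the resulting algebras, and use
\eqref{E1.0.1}.

(2) Write each member as a quotient of $W_d\ot\Bbbk$, and let $G$ be the
quotient by the intersection of all the kernels. By finite dimensionality,
finitely many of the kernels have the same intersection.

(3) Take a superalgebra as in Theorem \ref{thm1.1}(1), over an algebraically
closed field $L\supseteq\Bbbk$, and write it as a quotient of $W_d\ot L$. The
image of $W_d\ot\Bbbk$ spans it over $L$. So this image has the same multilinear
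identities with coefficients in $\Bbbk$.
\end{proof}

\begin{lem}\label{lem1.4}
Let $M$ be a finitely generated module over a finitely generated commutative
unital $\Bbbk$-algebra $C$. Then there is a set of ideals $\mathfrak a\subseteq C$
such that the numbers $\dim M/\mathfrak aM$ are bounded and
$\bigcap\mathfrak aM=0$.
\end{lem}

\begin{proof}
By primary decomposition, $M$ embeds in a finite direct sum of quotients $M'$,
each with one associated prime. For such an $M'$, the ring
$C'=C/\operatorname{ann}M'$ is finite over a polynomial subring $P$. The zero
divisors on $M'$ are nilpotent in $C'$, so $M'$ is torsion free over $P$ and
embeds in a free $P$-module. Hence $\bigcap\mathfrak nM'=0$, where $\mathfrak n$
runs over the maximal ideals of $P$. Take for $\mathfrak a$ the preimages in $C$
of the ideals $\mathfrak nC'$, for all $M'$ and $\mathfrak n$. They have bounded
codimension.
\end{proof}

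\begin{lem}\label{lem1.5}
If $R$ is a finitely generated commutative $\Q$-algebra, then every ideal of
$\as_R$ is finitely generated.
\end{lem}

\begin{proof}
The case $R=\Q$ is Theorem \ref{thm1.1}(1), and the property passes to quotients
of $R$. To go from $R$ to $R[t]$ we use Hilbert's argument. Let $\I$ be an ideal
over $R[t]$, and let $\mathcal L_j$ consist of the coefficients of $t^j$ in the
elements of $\I$ of $t$-degree at most $j$. The $\mathcal L_j$ form an ascending
chain of ideals of $\as_R$, which is constant from some $j_0$ on. Lifts of finite
generating sets of $\mathcal L_0,\dots,\mathcal L_{j_0}$ generate $\I$, by
induction on the $t$-degree.
\end{proof}

\section{Identities in families of superalgebras}

Let $B$ be a finite dimensional superalgebra over the ultraproduct $\K$. For
each $n$ we have $c_n(B_l)=c_n(B)$ for almost all $l$. The aim of this section
is to show that one set of indices $l$ serves for all $n$.

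For finite dimensional superalgebras over $\K$, write $B'\preceq B$ if
\[\Id_2(B_l)\subseteq\Id_2(B'_l)\quad\text{for almost all }l.\]
This relation is transitive, and it implies $\Id_2(B)\subseteq\Id_2(B')$. The
class of all $B'\preceq B$ is closed under subalgebras, finite products, and
tensoring with $\K[t]/(t^s)$, where $t$ is even.

\subsection{Polynomials that absorb traces}
A multilinear graded polynomial has \emph{shape} $(d_0,d_1,s)$ if it is
alternating in each of $s+1$ disjoint sets of variables $X_0,\dots,X_s$ of the
following kind. The set $X_0$ consists of $d_0$ even variables. Each of the
others consists of $d_0+1$ even variables or of $d_1+1$ odd variables. The next
identity goes back to Razmyslov and Zubrilin; compare \cite[Section 8]{AK1}.

\begin{lem}\label{lem2.1}
Let $U$ be a superalgebra and $N$ an ideal with $N^{s+1}=0$, such that the even
and odd parts of $U/N$ have dimensions $d_0$ and $d_1$. For even $z\in U$, let
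$\tau(z)$ be the trace of left multiplication by $z$ on the even part of $U/N$.
If $f$ has shape $(d_0,d_1,s)$, then on $U$ we have
\begin{equation}\label{E2.1.1}\tag{E2.1.1}
\tau(z)f=\sum_{x\in X_0}f|_{x\mapsto zx}.
\end{equation}
\end{lem}

\begin{proof}
Expand the arguments from $X_1,\dots,X_s$ in a homogeneous basis of $U$ that
contains a basis of $N$. In a nonzero term, each of these $s$ sets receives an
element of $N$. Hence $f$ vanishes when an argument from $X_0$ lies in $N$. As a
function of $X_0$, it is therefore an alternating function of $d_0$ vectors in
the $d_0$-dimensional even part of $U/N$. This gives \eqref{E2.1.1}.
\end{proof}

The following is a form of Kemer's lemmas on fundamental algebras
\cite{Ke,AK1,Pr}. We include a proof because we need the relation $\preceq$.

\begin{lem}\label{lem2.2}
Let $B\ne0$. There are $U,U'\preceq B$ with $\Id_2(U\times U')=\Id_2(B)$, and a
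polynomial $f\in\Id_2(U')\setminus\Id_2(U)$, such that $U$, its radical $N$ and
$f$ satisfy the hypotheses of Lemma \ref{lem2.1} for some $(d_0,d_1,s)$.
\end{lem}

\begin{proof}
Step 1: the algebras. Let $U=\Sigma\oplus N\ne0$ be as in \eqref{E1.0.1}, and let
$s\ge0$ be least with $N^{s+1}=0$. The \emph{size} of $U$ is the pair
$(\dim\Sigma,s)$, and sizes are ordered lexicographically. The \emph{reductions}
of $U$ are the subalgebras $(\prod_{j\ne i}\Sigma_j)\oplus N$ for $1\le i\le q$
and, if $s\ge1$, the algebra
\[\Sigma\oplus Nt\oplus\dots\oplus Nt^{s-1}\subseteq U\ot\K[t]/(t^s).\]
They are $\preceq U$, and the nonzero ones have smaller size.

Consider the finite lists of nonzero algebras $\preceq B$ whose product has the
same graded identities as $B$. Finite multisets of sizes are well-ordered, so we
may choose a list whose multiset of sizes is least. Let $U$ be a member of the
list. Let $U'$ be the product of the other members and of the reductions of $U$.
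By minimality there is a multilinear $f_0\in\Id_2(U')\setminus\Id_2(U)$. On $U$
it has the following properties.
\begin{enumerate}
\item[(a)] It vanishes if fewer than $s$ arguments lie in $N$ and the others lie
in $\Sigma$.
\item[(b)] It vanishes if some argument lies in $N^2$.
\item[(c)] A nonzero evaluation on elements of $N\cup\bigcup_i\Sigma_i$ involves
every $\Sigma_i$.
\end{enumerate}
Indeed, (a) and (c) hold because $f_0$ vanishes on the reductions, and (b)
follows from (a) and $N^{s+1}=0$.

Step 2: the polynomial. Put $\e_0=1-\sum_{\alpha\ge1}\e_\alpha$ in the unital
hull of $U$. Give $\e_\alpha$ the \emph{color} $i$ if $\e_\alpha\in\Sigma_i$, and
give $\e_0$ the color $0$. By (a), there is a nonzero evaluation of $f_0$ in
which exactly $s$ variables $y_1,\dots,y_s$ take values $b_1,\dots,b_s$ in $N$
and the others take standard basis elements of $\Sigma$. We may assume that each
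$b_j$ lies in some $\e_\alpha N\e_\beta$. Call $\e_\alpha$ and $\e_\beta$ the
\emph{ends} of $b_j$, and call $b_j$ a \emph{bridge} if they have different
colors.

Some monomial of $f_0$ is nonzero in this evaluation. So by (c), if there is a
bridge, then every color $i\ge1$ occurs at an end of some bridge. In that case
choose such a bridge $b_j$ and such an end $\e^{(i)}$ for each $i$. Multiply
$y_j$, on the side of that end, by a word $w_i$ defined below. If there is no
bridge, then $q\le1$. In that case, if $q=1$, multiply $f_0$ on the left by $w_1$,
and choose a diagonal unit $\e^{(1)}$ that does not annihilate the value of
$f_0$ on the left.

Let $\pi_0$ be the even parity and $\pi_j$ the parity of $b_j$. Define
\[w_i=\prod_{j=0}^s\ \prod_\xi u_{j\xi}\,x_{j\xi}\,v_{j\xi},\]
where all letters are new variables and $\xi$ runs over the standard basis
elements of $\Sigma_i$ of parity $\pi_j$. Give $x_{j\xi}$ the value $\xi$. Give
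$u_{j\xi}$ and $v_{j\xi}$ standard basis values $u$ and $v$ with
$u\xi v=\e^{(i)}$. These values determine the parities of the variables. Then
$u\xi'v=0$ for all other standard basis elements $\xi'$ of $\Sigma$ of parity
$\pi_j$. The word $w_i$ takes the value $\e^{(i)}$, so the new polynomial has a
nonzero value. Let $f$ be its alternation in the sets
\[X_0=\{x_{0\xi}\},\qquad X_j=\{x_{j\xi}\}\cup\{y_j\}\quad(1\le j\le s),\]
where $\xi$ now runs over all standard basis elements of $\Sigma$ of the
relevant parity. Then $f$ has the required shape. It is a consequence of $f_0$,
so $f\in\Id_2(U')$.

Step 3: $f\notin\Id_2(U)$. It suffices to show that every nontrivial permutation
of the values within the sets $X_j$ gives zero. If a bridge moves, it lands
between two elements of one $\Sigma_i$, and the term is zero. Suppose that no
bridge moves but some other $b_j$ does. Then some $w_i$ takes a value in $N$. If
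bridges exist, an argument of $f_0$ now lies in $N^2$, and (b) applies. If there
is no bridge, $f_0$ now has fewer than $s$ arguments in $N$, and (a) applies.
Finally, if no $b_j$ moves, then some factor $u\xi'v$ is zero.
\end{proof}

\subsection{Hilbert functions of relatively free superalgebras}
Fix $m$, and let $F$ be the free algebra without unit on $m$ even and $m$ odd
variables. Let $H_B$ be the Hilbert function of $F/(F\cap\Id_2(B))$. We write
$h_Z$ for the Hilbert function of an $\N$-graded vector space $Z$.

\begin{prop}\label{pro2.3}
For every finite dimensional superalgebra $B$ over $\K$, we have $H_{B_l}=H_B$
for almost all $l$.
\end{prop}

\begin{proof}
Let $R\subset\K$ be the $\Q$-algebra generated by the structure constants of
$B$. Each $H_B(n)$ is the rank of a matrix over $R$ whose image under
$R\to\Bbbk_l$ has rank $H_{B_l}(n)$. So $H_{B_l}\le H_B$ for almost all $l$.

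We prove the opposite inequality by noetherian induction on $\Id_2(B)$, which is
possible by Theorem \ref{thm1.1}(2). Thus we assume that $B\ne0$ and that the
proposition holds for all $B'$ with $\Id_2(B')\supsetneq\Id_2(B)$. Let $U$, $U'$
and $f$ be as in Lemma \ref{lem2.2}.

Step 1: a finite module. Let $A\subset U\ot Q$ be generated by $m$ even and $m$
odd generic elements, where $Q$ is the polynomial ring in their coordinates. Then
$A\cong F/(F\cap\Id_2(U))$. Extend $\tau$ $Q$-linearly. Let $C\subset Q$ be the
unital subalgebra generated by the elements $\tau(w^{2j})$, where $1\le j\le d_0$
and $w$ runs over the finite set of words in Theorem \ref{thm1.1}(3).

For such a word put $z=w^2$, and let $\chi$ be the characteristic polynomial of
left multiplication by $z$ on the even part of $(U/N)\ot Q$. Its coefficients
lie in $C$, and $z\chi(z)\in N\ot Q$. Hence $(z\chi(z))^{s+1}=0$, so $w$ is
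integral over $C$. It follows that $T:=CA$ is a finite $C$-module.

Let $S\subset A$ be spanned by the elements $a\,f(a_1,\dots,a_n)\,a'$, where the
$a_i$ are words of the right parity in the generic elements and $a,a'$ are
possibly empty words. By \eqref{E2.1.1} we have $CS=S$. So $S$ is an ideal of
$T$, and $S=\sum Cs_i$ for finitely many of the spanning elements $s_i$.

Step 2: a smaller algebra. By Lemma \ref{lem1.4}, $T/S$ is a subdirect product of
superalgebras $G=T/(S+\mathfrak aT)$ of bounded dimension. We claim that each $G$
satisfies $G\preceq U$.

Write $C$ as a quotient of a polynomial ring $P$, with one variable for each
chosen generator. Choose words $t_1,\dots,t_a$ that generate $T$ over $C$, and
let $\psi\colon P^a\to U\ot Q$ be the corresponding map. The relations
$t_it_j=\sum_kp_{ijk}t_k$, with $p_{ijk}\in P$, pass to almost all components. So
$T_l:=\operatorname{im}\psi_l$ is a subalgebra of $U_l\ot Q_l$. The $P$-algebra
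structure of $G$ and the surjection $P^a\to G$ are finite data, and this
surjection kills $\ker\psi$. By Lemma \ref{lem1.2}(1), the surjection
$P_l^a\to G_l$ factors through $T_l$ for almost all $l$. The induced map
$T_l\to G_l$ is multiplicative, since the images of the $t_i$ in $G$ satisfy the
same relations. This proves the claim.

By Lemma \ref{lem1.3}(2) there is now a finite dimensional $U''\preceq U$ with
$\Id_2(U'')=\Id_2(T/S)$. Put $B'=U'\times U''$. Then $B'\preceq B$. Since $f$ is
multilinear, it vanishes on $T/S$, and so $f\in\Id_2(B')\setminus\Id_2(B)$. By
induction, $H_{B'_l}=H_{B'}$ for almost all $l$.

Step 3: comparison. Let $Z$ be the image of $F\cap\Id_2(B')$ in $A$. Let
$Z^{(l)}\subset U_l\ot Q_l$ be defined in the same way from $B'_l$ and $U_l$.
Since $U''\preceq U$, we have $\Id_2(B')\cap\Id_2(U)=\Id_2(U\times U')$, and the
same holds for almost all components. Therefore
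\[H_B=H_{B'}+h_Z,\qquad H_{U_l\times U'_l}=H_{B'_l}+h_{Z^{(l)}}.\]
Identities of $B'$ vanish on $T/S$, so $Z\subseteq S$. On the other hand, for
almost all $l$ we have $f_l\in\Id_2(B'_l)$, and Lemma \ref{lem2.1} applies to
$U_l$, $N_l$ and $f_l$. Hence $Z^{(l)}$ contains $\sum P_l\,s_{i,l}$. This module
has Hilbert function $h_S$ by Lemma \ref{lem1.2}(2). Since
$U\times U'\preceq B$, we conclude that for almost all $l$
\[H_{B_l}\ge H_{U_l\times U'_l}\ge H_{B'}+h_S\ge H_B.\qedhere\]
\end{proof}

\subsection{Codimensions and generating degrees}

\begin{thm}\label{thm2.4}
Let $B$ be a finite dimensional superalgebra over $\K$. There is an integer $D$
such that, for almost all $l$,
\[c(B_l)=c(B)\qquad\text{and}\qquad\gd(\Id(B_l))\le D.\]
\end{thm}

\begin{proof}
Let $m=\dim B$, and let $V$ be the span of the variables of $F$. Let $M_n$ be
the image of the map \eqref{E1.0.2}. It is an $\S_n$-submodule of
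$B\ot(B^*)^{\ot n}$, where tensor powers carry the signed action. Tensoring over
$\S_n$ with $V^{\ot n}$ is exact. So $M_n\ot_{\S_n}V^{\ot n}$ is the degree $n$
part of the image of the homomorphism
\[F\longrightarrow B\hot\operatorname{Sym}(B^*\ot V)\]
that sends the variables to generic elements. Here
$\operatorname{Sym}(B^*\ot V)$ is the free supercommutative algebra. It is the
tensor product of a polynomial ring and a finite dimensional exterior algebra
$E$. Every graded homomorphism $F\to B\hot E$ factors through the displayed one,
and adjoining even central variables preserves graded identities. So the kernel
of the displayed homomorphism is $F\cap\Id_2(B\hot E)$. If $m_\mu$ is the
multiplicity of the irreducible module $S^\mu$ in $M_n$, we obtain
\begin{equation}\label{E2.4.1}\tag{E2.4.1}
H_{B\hot E}(n)=\sum_{\mu\vdash n}m_\mu\dim(S^\mu\ot_{\S_n}V^{\ot n}).
\end{equation}
The same formula holds for $B_l$. Since $B^*$ embeds in $V$ and $S^\mu$ is
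self-dual, the dimension on the right is positive whenever $m_\mu>0$.

Let $R$ be the $\Q$-algebra generated by the structure constants of $B$. The
number $m_\mu$ is the rank of $\operatorname{ev}_n$ on $\K\S_ne_\mu$, for a
primitive idempotent $e_\mu\in\Q\S_n$. So it cannot increase under
$R\to\Bbbk_l$. By Proposition \ref{pro2.3}, for almost all $l$ the sums
\eqref{E2.4.1} are unchanged for every $n$. For these $l$ no multiplicity drops,
and $c(B_l)=c(B)$.

Let $\mathcal K\subseteq\as_R$ be the kernel of evaluation over $R$. By
Lemma \ref{lem1.5} it is generated in degrees at most some $D$. Fix $l$ as above
and any $n$. The matrix of $\operatorname{ev}_n$ over the domain $R$ and its
image over $\Bbbk_l$ have the same rank $r$. Choose an $r\times r$ minor whose
image is nonzero. Cramer's rule gives elements of $\mathcal K(n)$ whose images
form a basis of $\Id(B_l)(n)$. Hence the images of the generators of
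$\mathcal K$ generate $\Id(B_l)$.
\end{proof}

\section{Boundedness and Hilbert schemes}

\subsection{Limits of ideals}
Let $\I_l$ be an ideal of $\as$ over $\Bbbk_l$ for each $l$. The ultraproducts of
the spaces $\I_l(n)$ form an ideal $\I_\infty$ over $\K$. For each fixed $n$ we
have $c_n(\I_l)=c_n(\I_\infty)$ for almost all $l$.

\begin{prop}\label{pro3.1}
If $\I_\infty\ne0$, then there are superalgebras $B_l$ of bounded dimension such
that $\Id(B_l)\subseteq\I_l$ and $c(B_l)=c(\I_\infty)$ for almost all $l$. In all
cases, $c(\I_l)\le c(\I_\infty)$ for almost all $l$.
\end{prop}

\begin{proof}
The last statement is trivial if $\I_\infty=0$, and otherwise it follows from the
first. Write $\I_\infty=\Id(B)$ by Lemma \ref{lem1.3}(3), and take $D$ from
Theorem \ref{thm2.4}. For almost all $l$, the ideals $\Id(B_l)$ and $\I_l$ agree
in degrees at most $D$, and the former is generated in these degrees. Also
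$c(B_l)=c(B)$ for almost all $l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.5}}

\begin{proof}
Suppose that (3) holds. If (1) or (2) failed, there would be superalgebras $B_l$
of bounded dimension with pairwise distinct codimension sequences, or with
$\gd(\Id(B_l))\to\infty$. Both contradict Theorem \ref{thm2.4}.

Suppose that (1) or (2) holds, and that $\delta(\I_l)\to\infty$ for some
$\I_l\in\mathcal X$. The $\I_l$ contain nonzero elements of bounded degree, so
$\I_\infty\ne0$. Take $B_l$ as in Proposition \ref{pro3.1}. In case (1), almost
all $c(\I_l)$ are equal, and hence they equal $c(\I_\infty)=c(B_l)$. In case (2),
almost all $\I_l$ agree with $\Id(B_l)$ up to the bound for $\gd$. In either case
the inclusion $\Id(B_l)\subseteq\I_l$ is an equality for almost all $l$. This
contradicts $\delta(\I_l)\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.6}}
The passage from (1) to (2) follows the usual construction of graded Hilbert
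schemes \cite{AZ,HS}.

\begin{proof}
(1) Otherwise, for each $l$ there is an ideal $\I_l$ with $c_n(\I_l)=c_n$ for
$n\le l$ and $c(\I_l)\not\le c$. Then $c(\I_\infty)=c$, which contradicts
Proposition \ref{pro3.1}.

(2) Take $D$ as in (1). Consider the product, over $n\le D$, of the
Grassmannians of rank $c_n$ quotients of $\Q\S_n$. Let $Y$ be the closed
subscheme on which the kernels form an ideal up to degree $D$. This means that
they are stable under the symmetric groups and under partial composition with
$x_1x_2$ on either side. The universal kernels generate a sheaf of operadic
ideals $\J$ on $Y$. Put $\mathcal Q_n=\mathcal O_Y\S_n/\J(n)$. This sheaf is the
cokernel of a map of vector bundles, and its formation commutes with base
change. By (1) its fibers have dimension at most $c_n$. So it is locally
generated by $c_n$ elements.

It follows that a pullback of $\mathcal Q_n$ is locally free of rank $c_n$
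exactly when the Fitting ideal $\operatorname{Fitt}_{c_n-1}(\mathcal Q_n)$ maps
to zero. Let $X\subseteq Y$ be the closed subscheme defined by the sum of these
ideals over all $n$. It is projective, and the pullback of $\J$ gives a natural
map $X(R)\to\Hilb_c(R)$. This map is injective, because a point of $Y$ is
determined by the degrees at most $D$.

Conversely, let $\I\in\Hilb_c(R)$. Its components of degree at most $D$ define an
$R$-point of $Y$, and the pullback of $\mathcal Q_n$ maps onto $R\S_n/\I(n)$. The
source is locally generated by $c_n$ elements and the target is locally free of
rank $c_n$, so this map is an isomorphism. Thus the point lies in $X(R)$ and maps
to $\I$. Therefore $X$ represents $\Hilb_c$. Stability under the substitutions
$x_i\mapsto1$ is the vanishing of certain maps of vector bundles on $X$, and so
it defines a closed subscheme.

(3) The scheme $X$ is nonempty and of finite type over $\Q$, so it has a point
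over a number field. The isotypic components of the $\mathcal Q_n$ are locally
free on $X$. Hence the cocharacter sequence is constant on each of the finitely
many connected components of $X$.
\end{proof}

\begin{exm}
Let $c_n=1+\binom n2+2\binom n3+9\binom n4+4\binom n5$. By \cite[Section 5.3]{BFX},
the ideals of $\uas$ with this sequence correspond to the $4$-dimensional
quotients of an $\S_5$-module with character
\[\chi_{(4,1)}+2\chi_{(3,2)}+2\chi_{(3,1^2)}+2\chi_{(2^2,1)}+2\chi_{(2,1^3)}.\]
So they are parametrized by the disjoint union of a point and a projective line.
\end{exm}

\section{Relative codimension growth}

In this section $B$ is a finite dimensional superalgebra over $\Bbbk$, with a
fixed decomposition \eqref{E1.0.1}, and $\J$ is an ideal of $\as$. Evaluations
follow the sign rule. We study
\[r_n(\J,B)=\dim\J(n)-\dim\big(\J(n)\cap\Id(B)(n)\big).\]
If $\J\supseteq\Id(B)$, then $r_n(\J,B)=c_n(B)-c_n(\J)$.

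\subsection{Essential blocks}
The following is a relative form of the admissible subalgebras of Giambruno and
Zaicev \cite{GZ1}.

\begin{Def}\label{def4.1}
A \emph{block} of $B$ is the product $\Pi$ of a possibly empty set of the
$\Sigma_i$. An evaluation of a multilinear polynomial is \emph{anchored at} $\Pi$
if, for each factor $\Sigma_i$ of $\Pi$, one variable is designated whose value
lies in $e_iB$. These values are the \emph{anchors}. The block $\Pi$ is
\emph{$\J$-essential} if some element of $\J$ has a nonzero evaluation anchored
at $\Pi$. Let $p(\J,B)$ be the largest dimension of a $\J$-essential block, or
$0$ if there is none.
\end{Def}

\begin{lem}\label{lem4.2}
\begin{enumerate}
\item We have $r_n(\J,B)=O(n^\nu p(\J,B)^n)$ for some $\nu$.
\item If $t\ge1$ and $p(\as,B)\ge2t^2$, then $c_n(B)\ge t^{n-t+1}$ for all
$n\ge t$.
\item If $\Pi$ is $\J$-essential, then some element of $\J$ of degree at most
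$\gd(\J)+2\dim\Pi+2$ has a nonzero evaluation anchored at $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N^{\nu+1}=0$. Use the standard basis of $\Sigma$ and a homogeneous basis
of $N$. A nonzero evaluation of an element of $\J(n)$ on basis elements has at
most $\nu$ arguments in $N$. The factors $\Sigma_i$ that it meets form a
$\J$-essential block. There are $O(n^\nu p(\J,B)^n)$ tuples of basis elements with
these two properties.

(2) Take an $\as$-essential block of dimension at least $2t^2$. It contains at
least $t$ diagonal matrix units. Some monomial has a nonzero evaluation anchored
at this block. Each $e_i$ is a sum of products in $\Sigma_i$ that involve every
diagonal unit of $\Sigma_i$. Insert these expressions in front of the anchors.
After renumbering the diagonal units, we find homogeneous
$b_i\in\e_iB\e_{i+1}$ with $\e_1b_1\cdots b_{t-1}\ne0$.

Consider the monomials $x_{I_1}y_1x_{I_2}\cdots y_{t-1}x_{I_t}$. Here
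$I_1,\dots,I_t$ are disjoint, possibly empty sets with union
$\{1,\dots,n-t+1\}$, and $x_I$ is the product of the $x_k$, $k\in I$, in
increasing order. The evaluation $y_i=b_i$, $x_k=\e_i$ for $k\in I_i$, is nonzero
on exactly one of them. So these $t^{n-t+1}$ monomials are linearly independent
modulo $\Id(B)$.

(3) The space $\J(n)$ is spanned by elements $w_0f(w_1,\dots,w_r)w_{r+1}$, where
$f\in\J(r)$, $r\le\gd(\J)$, and the $w_i$ are monomials, with $w_0$ and $w_{r+1}$
possibly empty. One such element has a nonzero evaluation anchored at $\Pi$. If
$\Pi$ has $q$ factors, the designated variables cut the $w_i$ into at most
$r+2+q$ nonempty pieces. Replace each piece by a single variable, whose value is
the value of the piece. This gives an element of $\J$ of degree at most $r+2+2q$
with the same value up to sign.
\end{proof}

\subsection{A lower bound}
For fundamental algebras, the power of $n$ in the codimension growth increases
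with the nilpotency index of the radical \cite{AJK}. We need a less precise
statement of this kind that holds for an arbitrary pair $(\J,B)$.

\begin{prop}\label{pro4.3}
For every $p\ge1$ there is a number $a(p)$ with the following property. Let $\Pi$
be a $\J$-essential block of $B$ of dimension $p$. Suppose that every element of
$\J$ vanishes whenever all but at most $s$ of its arguments lie in $\Pi$. Then
\[r_n(\J,B)\ge n^{s-a(p)}p^n\quad\text{for all large }n.\]
\end{prop}

\begin{proof}
Renumber so that $\Pi=\Sigma_1\times\dots\times\Sigma_q$, where $q$ now denotes
the number of factors of $\Pi$. Consider all nonzero evaluations of elements of
$\J$ anchored at $\Pi$. Choose one in which the number $j$ of arguments that are
neither anchors nor elements of $\Pi$ is least. Write it as
\[f(a_1,\dots,a_q;\ u_1,\dots,u_r;\ b_1,\dots,b_j)\ne0,
\qquad a_i\in e_iB,\quad u_i\in\Pi.\]
By hypothesis $q+j>s$, so $j\ge s-p+1$. Put
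$\Omega=\Sigma_1\hot\cdots\hot\Sigma_q$, and define a linear map
\[\phi\colon\Omega\to B,\qquad
\sigma_1\ot\dots\ot\sigma_q\mapsto\pm f(\sigma_1a_1,\dots,\sigma_qa_q;u;b),\]
with the sign given by the sign rule. It is nonzero, since it does not vanish on
$e_1\ot\dots\ot e_q$.

Let $n$ be large, and put $n'=n-3q-r$. Name the $n$ variables $v_i,v'_i,z_i$
($i\le q$), $y_1,\dots,y_r$ and $x_1,\dots,x_{n'}$. Let $Y$ be a $j$-element
subset of $\{1,\dots,n'\}$, and let $x_Y$ be the corresponding tuple of variables
in increasing order. Let $h=(h_1,\dots,h_q)$ be a tuple of possibly empty
monomials that together contain each $x_k$, $k\notin Y$, exactly once, and no
other variable. Put
\[f_{Y,h}=f(v_1h_1v'_1z_1,\dots,v_qh_qv'_qz_q;\ y_1,\dots,y_r;\ x_Y)\in\J(n).\]
A \emph{$Y$-evaluation} is one in which $z_i=a_i$, $y_i=u_i$ and
$x_Y=(b_1,\dots,b_j)$, while $v_i,v'_i$ take values in $\Sigma_i$ and the
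remaining $x_k$ take values in $\Pi$.

Every $Y$-evaluation kills $f_{Y',h}$ for $Y'\ne Y$. Indeed, the first $q$
arguments of $f$ still lie in $e_1B,\dots,e_qB$, and at least one of the last $j$
arguments lies in $\Pi$. So the value is zero by the minimality of $j$.

On $f_{Y,h}$, a $Y$-evaluation takes the value
\[\pm\phi\big((v_1\ot\dots\ot v_q)\,\bar h\,(v'_1\ot\dots\ot v'_q)\big),\]
with a sign that does not depend on $h$. Here $\bar h$ is the multilinear map
$\Pi^{\ot k}\to\Omega$, $k=n'-j$, obtained by evaluating $h_1\ot\dots\ot h_q$ with
the sign rule and projecting the $i$-th factor to $\Sigma_i$. The superalgebra
$\Omega$ is simple by Theorem \ref{thm1.1}(5), so $\ker\phi$ contains no nonzero
graded ideal. Hence a linear combination of the $f_{Y,h}$ is killed by all
$Y$-evaluations only if the same combination of the maps $\bar h$ is zero.

These two observations give $r_n(\J,B)\ge\binom{n'}j\kappa_k$, where $\kappa_k$
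is the dimension of the span of the maps $\bar h$. If each variable is evaluated
in one simple factor, then $\bar h$ vanishes unless $h_i$ consists exactly of the
variables sent to $\Sigma_i$. With the convention $c_0=1$, it follows that
\[\kappa_k=\sum_{k_1+\dots+k_q=k}\binom k{k_1,\dots,k_q}
c_{k_1}(\Sigma_1)\cdots c_{k_q}(\Sigma_q)\ \ge\ \gamma(k+1)^{-a'}p^k\]
for some $\gamma>0$ and $a'$, by Theorem \ref{thm1.1}(4). There are finitely many
semisimple superalgebras of dimension $p$, so $a'$ can be chosen to depend only
on $p$. Since $n-k$ is constant, $r_n(\J,B)\ge n^{j-a'-1}p^n$ for large $n$. Take
$a(p)=a'+p$.
\end{proof}

\subsection{Approximation by superalgebras of bounded dimension}
Fix an integer $P\ge0$. Let $s\ge0$, let $\Pi$ be a block of $B$ with
$\dim\Pi\le P$, and let $b_1,\dots,b_s\in B$ be homogeneous. Denote by
\[B(\Pi;b_1,\dots,b_s)\subseteq B\ot\Bbbk[t]/(t^{s+1})\]
the subalgebra generated by $\Pi$ and $b_1t,\dots,b_st$. Its semisimple part is
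$\Pi$. Put $\I=\Id(B)$, and define
\begin{equation}\label{E4.3.1}\tag{E4.3.1}
\I^{[s]}=\bigcap_{\Pi,\,b_1,\dots,b_s}\Id\big(B(\Pi;b_1,\dots,b_s)\big).
\end{equation}
These ideals take over the role played in polynomial growth by the sums
$\I+\up{s+1}$.

\begin{lem}\label{lem4.4}
\begin{enumerate}
\item We have $\I^{[0]}\supseteq\I^{[1]}\supseteq\dots\supseteq\I$.
\item The number $\delta(\I^{[s]})$ is bounded in terms of $P$ and $s$ only.
\item Suppose that $p:=p(\I^{[s]},B)$ satisfies $1\le p\le P$, and let
$s'\ge s+\gd(\I^{[s]})+2P+2$. Then
\[c_n(\I^{[s']})-c_n(\I^{[s]})\ge n^{s-a(p)}p^n\quad\text{for all large }n.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $B(\Pi;b_1,\dots,b_s)$ satisfies the identities in $\I$, and it
is a quotient of $B(\Pi;b_1,\dots,b_s,0)$.

(2) Each algebra in \eqref{E4.3.1} has dimension at most
$\sum_{i=0}^ss^i(P+1)^{i+1}$. Apply Lemma \ref{lem1.3}(2).

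(3) Put $\J=\I^{[s]}$, and let $\Pi$ be a $\J$-essential block of dimension $p$.
By Lemma \ref{lem4.2}(3), some $f\in\J$ of degree $d\le s'$ has a nonzero
evaluation $f(b_1,\dots,b_d)$ anchored at $\Pi$. Put $b_i=0$ for $d<i\le s'$, and
let $G=B(\Pi;b_1,\dots,b_{s'})$. The evaluation $f(b_1t,\dots,b_dt)$ shows that
$\Pi$ is $\J$-essential in $G$.

By \eqref{E4.3.1}, the elements of $\J$ vanish on $B$ whenever all but at most
$s$ arguments lie in $\Pi$. By multilinearity the same holds on $G$. So
Proposition \ref{pro4.3} gives $r_n(\J,G)\ge n^{s-a(p)}p^n$ for large $n$. It
remains to note that $\I^{[s']}\subseteq\J\cap\Id(G)$.
\end{proof}

\section{Well-quasi-ordering and the series of type $(g,p)$}

\subsection{Sequences of bounded exponent}
Let $\I_l=\Id(B_l)$, where $B_l$ is a finite dimensional superalgebra over
$\Bbbk_l$. The dimensions of the $B_l$ are no longer assumed to be bounded. The
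next proposition splits $c(\I_l)$ into a part that is independent of $l$ and an
error. Either the error is eventually zero, or it has a fixed exponential order
and a power of $n$ that tends to infinity with $l$.

\begin{prop}\label{pro5.1}
Suppose that $p(\as,B_l)\le P$ for almost all $l$. Then there are ideals
$\J_l\supseteq\I_l$ with $\delta(\J_l)$ bounded, a sequence $b$, and an integer
$\rho\ge0$, with the following properties.
\begin{enumerate}
\item For almost all $l$ we have $c(\J_l)=b$ and
$c_n(\I_l)=b_n+O(n^{\nu_l}\rho^n)$ for some $\nu_l$.
\item If $\rho\ge1$, then for every $M$ there is an $n_0$ such that, for almost
all $l$,
\[c_n(\I_l)\ge b_n+n^M\rho^n\quad\text{for all }n\ge n_0.\]
\end{enumerate}
\end{prop}

\begin{proof}
Form the ideals $\I_l^{[s]}$ of \eqref{E4.3.1}, and fix $s$ for the moment. By
Lemma \ref{lem4.4}(2) and Theorem \ref{thm2.4}, almost all $\I_l^{[s]}$ have the
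same codimension sequence $b^{[s]}$, and generating degree at most some $D_s$.
The numbers $p(\I_l^{[s]},B_l)$ are at most $P$ for almost all $l$, so almost all
of them are equal to one number $\rho_s$. By Lemma \ref{lem4.4}(1), the $\rho_s$
do not increase with $s$ and the $b^{[s]}$ do not decrease. Choose $s_0$ such
that $\rho_s$ has a constant value $\rho$ for $s\ge s_0$. Put
$\J_l=\I_l^{[s_0]}$ and $b=b^{[s_0]}$. Then (1) follows from
Lemma \ref{lem4.2}(1).

For (2), take $s\ge\max(s_0,M+a(\rho))$ and $s'=s+D_s+2P+2$. Apply
Lemma \ref{lem4.4}(3) to one index $l$ for which the above statements hold at
both $s$ and $s'$. It gives an $n_0$ such that
\[b^{[s']}_n\ge b^{[s]}_n+n^M\rho^n\ge b_n+n^M\rho^n\quad\text{for all }n\ge n_0.\]
This inequality does not involve $l$. Finally, $c(\I_l)\ge b^{[s']}$ for almost
all $l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm0.3}}

\begin{proof}
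After extending the fields, write $\I_{A_l}=\I_l=\Id(B_l)$. By
Proposition \ref{pro3.1}, the set $L$ of all $k$ with $c(\I_k)\le c(\I_\infty)$
belongs to the ultrafilter. We claim that there are $k\in L$ and $n_0$ such that,
for almost all $l$,
\begin{equation}\label{E5.1.1}\tag{E5.1.1}
c_n(\I_k)\le c_n(\I_l)\quad\text{for all }n\ge n_0.
\end{equation}
The claim implies the theorem. Indeed, for almost all $l$ we also have $l>k$ and
$c_n(\I_l)=c_n(\I_\infty)\ge c_n(\I_k)$ for the finitely many $n<n_0$.

Case 1. For every $P$, almost all $l$ satisfy $p(\as,B_l)>P$. Take any $k\in L$.
Since $c(\I_k)$ is exponentially bounded, there are $t$ and $n_0\ge t$ with
$c_n(\I_k)\le t^{n-t+1}$ for $n\ge n_0$. Now \eqref{E5.1.1} follows from
Lemma \ref{lem4.2}(2).

Case 2. There is a $P$ with $p(\as,B_l)\le P$ for almost all $l$. Apply
Proposition \ref{pro5.1}, and take $k\in L$ for which part (1) holds. If
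$\rho=0$, then $c_n(\I_k)=b_n$ for large $n$, while $c(\I_l)\ge b$ for almost all
$l$. If $\rho\ge1$, use part (2) with $M=\nu_k+1$. In both cases we obtain
\eqref{E5.1.1}.
\end{proof}

Corollary \ref{cor0.4} follows. If it failed, we could choose
$A_1,A_2,\dots\in\mathcal X$ successively so that $c(A_k)\not\le c(A_l)$ for all
$k<l$.

\subsection{Proofs of Theorems \ref{thm0.7} and \ref{thm0.8}}

\begin{lem}\label{lem5.2}
Let $\I_l$ be nonzero ideals with $c_n(\I_l)=\beta_n+O(n^gp^n)$, where $p\ge1$
and the implied constant may depend on $l$. Then there are ideals
$\J_l\supseteq\I_l$ with $\delta(\J_l)$ bounded, and a sequence $b$, such that for
almost all $l$ we have $c(\J_l)=b$ and $c(\I_l)$ is $p$-equivalent to $b$.
\end{lem}

\begin{proof}
Write $\I_l=\Id(B_l)$. For all $k$ and $l$,
\begin{equation}\label{E5.2.1}\tag{E5.2.1}
c_n(\I_l)-c_n(\I_k)=O(n^gp^n).
\end{equation}
So the exponential rates of the $c(\I_l)$ are bounded. By Lemma \ref{lem4.2}(2)
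the numbers $p(\as,B_l)$ are bounded, and Proposition \ref{pro5.1} applies.
Suppose that $\rho\ge p$. Fix $k$ for which part (1) of the proposition holds,
and use part (2) with $M>\max(g,\nu_k)$. This contradicts \eqref{E5.2.1}. Hence
$\rho\le p-1$, and part (1) gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.7}]
By Lemma \ref{lem5.2}, every infinite list of such sequences contains two that
are $p$-equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.8}]
(1) Let $\I$ be an ideal of $\uas$ of type $(g,p)$. The truncation ideal
$\up{k}$ of $\uas$ consists of the multilinear polynomials that become zero
whenever all but at most $k-1$ variables are set equal to $1$. It is zero in
degrees less than $k$, and
$c_n(\up{k})\le\sum_{j<k}\binom nj\,j!=O(n^{k-1})$. We have
\[c_n(\I)\le c_n(\I\cap\up{k})\le c_n(\I)+c_n(\up{k}).\]
Since $p\ge2$, the ideal $\I\cap\up{k}$ of $\uas$ has type $(g,p)$. Its $n$-th
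codimension equals $n!$ for $n<k$ and is less than $n!$ for large $n$. So these
ideals have infinitely many codimension series.

(2) Apply Theorem \ref{thm0.7} with $\beta=0$. Two $p$-equivalent sequences of
type $(g,p)$ have the same constant $\lambda$ in \eqref{E0.1.1}.

(3) Suppose that the ideals $\I_l$ define minimal varieties of type $(g,p)$ with
pairwise distinct codimension sequences. Minimality refers to the original base
fields $\Bbbk_l$, which need not be algebraically closed. Apply
Lemma \ref{lem5.2} over $\overline{\Bbbk}_l$, and write $\J_l=\Id(G_l)$ with
$\dim G_l\le d$ for all $l$. Let $G'_l$ be the image of $W_d\ot\Bbbk_l$ under a
surjection $W_d\ot\overline{\Bbbk}_l\to G_l$. Let $\J'_l$ be the ideal
$\Id(G'_l)$ over $\Bbbk_l$. Then
\[\I_l\subseteq\J'_l,\qquad\J'_l\ot\overline{\Bbbk}_l\subseteq\J_l.\]
In the unital case we first adjoin a unit to $G'_l$. Both inclusions still hold,
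because $\I_l$ is stable under the substitutions $x_i\mapsto1$.

For almost all $l$ we now have $b\le c(\J'_l)\le c(\I_l)$, and the outer sequences
are $p$-equivalent. So $\J'_l$ has type $(g,p)$, and $\J'_l=\I_l$ by minimality.
The numbers $\delta(\J'_l)$ are bounded, which contradicts Theorem \ref{thm0.5}.
Hence there are finitely many codimension series. The bound on the generating
degree follows from Theorem \ref{thm0.5}.
\end{proof}

The estimates of Section 4 compare dimensions only, so they do not decide the
following.

\begin{que}
Are the cocharacter sequences of PI-algebras well-quasi-ordered, when they are
compared by the multiplicities of all irreducible characters?
\end{que}

\end{document}
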